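\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\ee}{\mathbf{e}}
\def\<{\langle}
\def\>{\rangle}

\title{Fourier--Mukai duality for gerbe-twisted Gromov--Witten theory of K3 fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a threefold fibered in K3 surfaces with at worst nodes and carrying a flat $U(1)$-gerbe. We show that its twisted Gromov--Witten potential in fiber classes, summed over all genera, is an invariant of the twisted derived category of the generic fiber. Up to a quadratic form, the potentials of Fourier--Mukai partners are analytic continuations of one another, under a change of variables that mixes the genus parameter with the K\"ahler parameters. In the same variables the potential is automorphic, and we find all of its singularities.
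\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gerbes and K3 fibrations}
Tang and Tseng \cite{tt2} proved that the Gromov--Witten theory of a banded gerbe is a sum of gerbe-twisted theories of its base. The two sides have equivalent categories of sheaves \cite{tt1}. Their theorem is thus a case of a broader expectation from mirror symmetry, that twisted derived equivalences preserve Gromov--Witten theory. In their case the equivalence sends points to points, and the spaces of stable maps can be compared directly. For a general Fourier--Mukai transform there is no such comparison, and the two theories should be related only by analytic continuation. We prove such a relation in all genera for K3 fibrations.

\begin{definition}\label{def:fib}
A {\em twisted K3 fibration} $(X,c)$ consists of a smooth proper complex threefold $X$, a flat map $\pi:X\to C$ to a smooth projective curve whose fibers are K3 surfaces with at worst nodes, and a class $c\in H^2(X,U(1))$ of finite order. We allow $X$ to be an algebraic space. We require a line bundle $h$, nef and big on the fibers, such that the curves of $h$-degree zero in the fibers are finitely many disjoint $(-1,-1)$-curves $E$, each lying in a smooth fiber, numerically trivial on $X$, and with $c(E)\neq 1$.
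\end{definition}

The last condition is automatic if $X$ is projective. The curves $E$ are allowed because Fourier--Mukai partners arise as relative moduli spaces of sheaves \cite{bm}. When these are not fine they carry gerbes \cite{ca}, and they may need non-projective small resolutions; compare \cite{kkss}.

\subsection{Gromov--Witten theory}
Let $S$ be a smooth fiber, $\Lambda\subset H^2(S,\QQ)$ the image of $\operatorname{Pic}(X)_\QQ$, and $n$ the total number of nodes of the fibers. Choose a linear lift of $\Lambda$ to $\operatorname{Pic}(X)_\QQ$. For $\beta\in H_2(X,\ZZ)$ with $\pi_*\beta=0$, let $N_{g,\beta}$ be the genus $g$ Gromov--Witten invariant. Twisting by $c$ multiplies it by the holonomy $c(\beta)$ \cite{pry}. For $t\in\Lambda_\CC$ put
\begin{equation}\label{eq:pot}
\F^{X,c}(t,z)=-2\pi i\Big(\frac{\int_Xt^3}{6z^2}+\frac{\int_Xc_2(X)\,t}{24}\Big)-\frac{n}{24}\log z+\sum_{g,\beta}N_{g,\beta}\,c(\beta)\,(2\pi z)^{2g-2}e^{2\pi i\beta\cdot t},
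\end{equation}
where $g\geq2$ for constant maps. The first term is the usual contribution of constant maps in genus $0$ and $1$, and the logarithm is a normalization. If $X$ is not projective, the sum runs over connected components of the space of stable maps, and in each genus the covers of a curve $E$ are summed by Abel's method.

\subsection{Results}
Equip $H^*(S,\QQ)$ with the Mukai form $(x_0,x,x_4)^2=x^2-2x_0x_4$. Choose $B\in H^2(S,\QQ)$ lifting $c|_S$. The lattices
\[
\Ht=e^{-B}H^*(S,\ZZ),\qquad L=\Ht\cap(H^0\oplus\Lambda\oplus H^4)
\]
do not depend on $B$. We combine the K\"ahler and genus parameters into one vector
\begin{equation}\label{eq:Z}
Z=z^{-1}\big(1,\ t,\ t^2/2+z^2\big)\in L_\CC,
\end{equation}
where $t^2$ is computed on $S$. Then $Z^2=-2$, so $\F^{X,c}$ becomes a function on a hyperboloid. The genus expansion is its expansion along the quadric at infinity $z=0$. That quadric contains the tube domain $D$ on which $\operatorname{Im}t$ lies in the positive cone. All our series are formal in $z$, and analytic continuation is applied to each coefficient.

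\begin{theorem}\label{thm:main}
Let $(X,c)$ and $(X',c')$ be twisted K3 fibrations over $C$. Suppose that the twisted derived categories of their generic fibers are related by a Fourier--Mukai equivalence over $\CC(C)$, and let $\Phi:L\to L'$ be the induced isometry. Then, after analytic continuation along one path common to all genera,
\begin{equation}\label{eq:main}
\F^{X,c}(Z)=\F^{X',c'}(\Phi Z)+Q(Z)
\end{equation}
for a quadratic form $Q$ on $L_\CC$.
\end{theorem}

Let $\Delta\subset D$ be the locally finite union of the divisors $v^\perp$ with $v\in L^\vee$ and $-2\leq v^2<0$.

\begin{theorem}\label{thm:aut}
Let $(X,c)$ be a twisted K3 fibration.
\begin{enumerate}
\item The coefficients of $\F^{X,c}$ converge on a common open subset of $D$ and continue along every path in $D\setminus\Delta$. Any two branches differ by a quadratic form in $Z$.
\item If $\gamma\in O(L)$ preserves $D$ and acts trivially on $L^\vee/L$, then $\F^{X,c}(\gamma Z)-\F^{X,c}(Z)$ is a quadratic form.
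\item Near $p\in\Delta$, the series $\F^{X,c}-\sum_{\pm v\perp p}N(v)\,\mathcal{B}(\<v,Z\>)$ has holomorphic coefficients. Here $N(v)$ is the Noether--Lefschetz number in \eqref{eq:polar}, and
\[
\mathcal{B}(x)=\frac{x^2}{2}\log(zx)-\frac1{12}\log x+\sum_{g\geq2}\frac{B_{2g}}{2g(2g-2)}\,x^{2-2g}.
\]
\end{enumerate}
\end{theorem}

We add some remarks on these statements and on earlier work.

\begin{enumerate}
\item
For $c=1$, the reflection in $(1,0,1)$ gives the functional equation
\[
\F^{X,1}\Big(\frac{-t}{t^2/2+z^2},\frac{z}{t^2/2+z^2}\Big)=\F^{X,1}(t,z)+Q(Z).
\]
The transform of the genus $g$ potential therefore involves derivatives of the potentials of all lower genera. A quadratic ambiguity is already present in \eqref{eq:pot}, since changing the lift of $\Lambda$ adds a quadratic form in $Z$.

\item
If $X$ has Kodaira dimension one, every curve class that is not a fiber class has negative virtual dimension. Theorem \ref{thm:main} then covers all curve classes.

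\item
By \cite[Theorem 1.1]{tt2}, the theory of a banded $G$-gerbe over a projective $X$ is the sum over $\rho\in\widehat G$ of the theories of $(X,c_\rho)$, with $z$ rescaled by $|G|/\dim V_\rho$. Our theorems apply to each summand.

\item
Oberdieck and Pixton \cite[Appendix B]{op} asked for the modular structure of the potentials of K3 fibrations. Oberdieck and Williams \cite{ow} showed that for nodal fibrations the natural completions of the fiber class potentials are not almost holomorphic, and they left the correct structure open. Theorem \ref{thm:aut} provides it for fiber classes. Part (3) is the conifold behavior predicted by Ghoshal and Vafa \cite{gv}.

\item
The numbers $N_{g,\beta}$ were computed by Maulik--Pandharipande \cite{mp} and Pandharipande--Thomas \cite{pt}, and we use their results. The link with theta integrals comes from heterotic duality \cite{hm,agnt,mm}. Kawai and Yoshioka \cite{ky} proposed, for elliptic examples, that the genus parameter should be treated like a K\"ahler parameter in a Borcherds product. Pioline and Schimannek \cite{ps} give a physical treatment of the related modularity for torus fibrations. What is new here is the proof of the exact relations above, with their degree zero terms, for every Picard rank and with gerbes.

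\item
We do not prove derived invariance in general. For Calabi--Yau $X$ we say nothing about classes of positive degree over $C$. We do not treat fibers worse than nodal, and we do not compute $Q$.
\end{enumerate}

\subsection{Idea of proof}
A twisted K3 fibration determines a homology class $\xi$ in a period space, which is a derived invariant. It also determines an isotropic vector $e\in L$, given by the class of a point, which is not. To every pair $(\xi,e)$ we attach a series $\F_e$, equal to \eqref{eq:pot} in the geometric case. We must show that $\F_e$ is independent of $e$.

The hyperboloid is ruled by lines, and a function is a polynomial of degree at most two exactly when its third derivatives along these lines vanish. We write down a theta integral $I$, defined without reference to $e$, as a candidate for the third derivative of $\F_e$. Its integrand is modular because the condition $Z^2=-2$ matches the index of the Katz--Klemm--Vafa series. Unfolding $I$ at $e$ gives the third derivative of all terms of $\F_e$ other than the classical ones. The remaining discrepancy does not change across walls. It is therefore invariant under a Zariski dense subgroup of $SO(\Lambda)$, and this forces it to vanish. The argument needs $\dim\Lambda\geq3$. Smaller ranks follow because everything is linear in $\xi$.

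\subsection{Plan of the paper}
Section \ref{sec:duality} defines $\F_e$ and deduces the main results from two theorems. The first compares $\F_e$ with \eqref{eq:pot} and is proved in Section \ref{sec:geom}. Section \ref{sec:theta} studies the theta integral, and Section \ref{sec:cusps} uses it to prove the second. Appendix \ref{app} contains a lemma needed in small rank.

\subsection{Notations and conventions}
We write $\ee(x)=e^{2\pi ix}$, $\tau=\tau_1+iy$ and $q=\ee(\tau)$. A root is a lattice vector of square $-2$. The symbol $\equiv$ denotes equality up to a quadratic form in $Z$. Note that constants, the functions $p(t)/z^2$ with $\deg p\leq2$, and the functions $\ell(t)(t^2/2+z^2)/z^2$ with $\ell$ linear are all quadratic forms in $Z$.

\section{Duality of GW potentials}\label{sec:duality}

\subsection{Formal functions on the hyperboloid}
Let $L$ be an even lattice of signature $(2,r)$ with $r\geq1$. Let $D$ be a component of $\{[Y]\in\mathbb{P}(L_\CC): Y^2=0,\ \<Y,\bar Y\>>0\}$. Given null vectors $W,W^*\in L_\CC$ with $\<W,W^*\>=1$, the formula
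\begin{equation}\label{eq:chart}
Z=z^{-1}\big(W^*+t-(t^2/2+z^2)W\big),\qquad t\perp W,W^*,
\end{equation}
defines coordinates on an open subset of the projective closure of $\{Z^2=-2\}$, with $z=1/\<W,Z\>$. We call this the {\em chart of $W$}. A {\em formal function} on an open subset of $D$ is given in such a chart by a Laurent series in $z$ with coefficients holomorphic in $t$, plus a constant multiple of $\log z$. This notion is independent of the chart.

For even $k\geq-2$ put
\[
g_{-2}(x)=2\pi^2x^2\log x,\qquad g_0(x)=-\log x,\qquad g_k(x)=\Gamma(k)(2\pi ix)^{-k}\quad(k\geq2),
\]
so that
\begin{equation}\label{eq:g3}
g_k'''(x)=(2\pi i)^3\,\Gamma(k+3)\,(-2\pi ix)^{-k-3}.
\end{equation}
For $k\geq2$ and $\operatorname{Im}(zx)>0$ we have the Lipschitz formula
\begin{equation}\label{eq:lip}
\sum_{j\in\ZZ}g_k(x+j/z)=z^k\sum_{m\geq1}m^{k-1}\ee(mzx).
\end{equation}

\subsection{Noether--Lefschetz series}
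Let $L$ be primitively embedded in an even unimodular lattice $\Ht$ of signature $(4,20)$. Let $M=L^\perp$, and let $D_M$ be a component of the period domain of $M$. Let $\Gamma$ be the group of isometries of $\Ht$ that fix $L$ pointwise and preserve $D_M$. A {\em period datum} consists of $(\Ht,L,D,D_M)$ and a class $\xi\in H_2([D_M/\Gamma],\QQ)$.

Let $\lambda$ be the first Chern class of the Hodge line bundle on $[D_M/\Gamma]$. For $v\in L^\vee$ and $m>0$ let $y_{m,v}$ be the class of the divisor $\sum x^\perp$, summed over all $x\in M^\vee$ with $x^2=-2m$ and $v+x\in\Ht$. Put $y_{0,v}=-\lambda$ if $v\in L$, and $y_{0,v}=0$ otherwise. By Kudla--Millson \cite{km} and Borcherds \cite{bo2}, the series
\[
\mathrm{NL}_v(\tau)=\sum_{m\geq0}(y_{m,v}\cdot\xi)\,q^m,\qquad v\in L^\vee/L,
\]
form a vector valued modular form of weight $11-r/2$. It transforms like a theta series of $M(-1)$, so its pairing with a Siegel theta series of $L(-1)$ transforms as a scalar modular form for $SL_2(\ZZ)$.

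The Katz--Klemm--Vafa series is
\[
K(\tau,z)=\sum_{j\geq-1}K_j(z)q^j=\frac{1}{(2\sin\pi z)^2\,q}\prod_{m\geq1}\frac{1}{(1-q^m)^{20}(1-\ee(z)q^m)^2(1-\ee(-z)q^m)^2}.
\]
It is a meromorphic Jacobi form of weight $-10$ and index $-1$. Put $\phi_v=\mathrm{NL}_v\cdot K$, and let
\[
b(v;z)=\sum_{k\geq-2,\ k\text{ even}}b_k(v)z^k
\]
be the coefficient of $q^{v^2/2}$ in $\phi_v$. Then $b(-v;z)=b(v;z)$, and $b(v;z)=0$ if $v^2<-2$. For $-2\leq v^2<0$,
\begin{equation}\label{eq:polar}
b(v;z)=\frac{N(v)}{(2\sin\pi z)^2},\qquad N(v):=y_{1+v^2/2,\,v}\cdot\xi.
\end{equation}
The $b_k(v)$ are Fourier coefficients of quasimodular forms with a pole of order at most one at the cusp. Hence $b_k(v)=O_k(e^{A\sqrt{|v^2|}})$ with $A$ independent of $k$.

For $p\in D$ define the finite sum over $v\in L^\vee$
\[
S_p=\frac12\sum_{0\neq v\perp p}\ \sum_k b_k(v)\,g_k(\<v,Z\>).
\]
In this formula the logarithm in $g_{-2}(x)$ is read as $\log(zx)$, in any chart at $p$. Changing the chart alters $S_p$ by a formal function that is regular at $p$. From \eqref{eq:polar} and
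\begin{equation}\label{eq:sin}
(2\sin\pi z)^{-2}=(2\pi z)^{-2}+\sum_{g\geq1}\frac{|B_{2g}|}{2g\,(2g-2)!}(2\pi z)^{2g-2}
\end{equation}
we get $S_p=\sum_{\pm v\perp p}N(v)\mathcal{B}(\<v,Z\>)$.

\subsection{The potential at a cusp}\label{subsec:cusp}
Let $e\in L$ be primitive and isotropic. Choose a null vector $e^*\in L_\QQ$ with $\<e,e^*\>=1$, and let $\Lambda\subset L_\QQ$ be the orthogonal complement of $e$ and $e^*$. The chart of $e$ identifies $D$ with the set of $t\in\Lambda_\CC$ such that $\eta=\operatorname{Im}t$ lies in one component of the positive cone. Fix $\omega$ in that component, {\em generic} in the sense that it is orthogonal to no nonzero vector of $\Lambda$. Put $L_e=(L^\vee\cap e^\perp)/\ZZ e$.

We first define classical terms. The lattice $H_e=(\Ht\cap e^\perp)/\ZZ e$ is the K3 lattice, and $H_e\otimes\QQ=\Lambda\oplus M_\QQ$. Let $\overline\K$ be the manifold of pairs $(\sigma,\kappa)$, where $\sigma$ is a period point of $H_e$ and $\kappa\in H_e\otimes\RR$ is a class of positive square orthogonal to $\sigma$. The pairs orthogonal to a root $\delta$ form a submanifold $\K_\delta$ of real codimension three, and these submanifolds are locally finite. By the Torelli theorem and the surjectivity of the period map \cite[Chapter VIII]{bhpv}, their complement $\K$ carries an $O(H_e)$-equivariant smooth family of marked K\"ahler K3 surfaces.

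Represent a multiple $l\xi$ by a closed oriented surface $\Sigma$, a flat $\Gamma$-bundle on it, and a section of the associated bundle with fiber $D_M\times\{\omega\}\subset\overline\K$. Perturb the section slightly so that it takes values in $\K$. This gives a bundle of K3 surfaces $\mathcal{S}\to\Sigma$. Lift $\Lambda$ linearly to $H^2(\mathcal{S},\QQ)$ and put
\[
P_\omega=-\frac{2\pi i}{l}\int_{\mathcal{S}}\Big(\frac{t^3}{6z^2}+\frac{c_2(T_{\mathcal{S}/\Sigma})\,t}{24}\Big).
\]

\begin{lemma}\label{lem:classical}
Up to a quadratic form, $P_\omega$ depends only on $\xi$ and $\omega$, and it is linear in $\xi$. For a second generic vector $\omega'$,
\begin{equation}\label{eq:wall}
P_{\omega'}-P_\omega\equiv2\pi i\sum_{\substack{v\in L_e\\ \<v,\omega\>>0>\<v,\omega'\>}}N(v)\Big(\frac{\<v,t\>^3}{6z^2}-\frac{\<v,t\>}{12}\Big),
\end{equation}
where the sum is restricted to $v^2\geq-2$ and is finite.
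\end{lemma}

\begin{proof}
Two lifts of $t$ differ by $\ell(t)$ times the fiber class, with $\ell$ linear. Since $c_2=24$ on a fiber, this changes $P_\omega$ by a multiple of $\ell(t)(t^2/2+z^2)/z^2$.

Join two representing surfaces by a three-dimensional bordism, with a section transverse to the $\K_\delta$. By Stokes' theorem, the two polynomials differ by the sum of the contributions of small spheres around the intersection points. Such a sphere is made of two copies of a disc of periods transverse to $\delta^\perp$, with K\"ahler classes on opposite sides of $\delta^\perp$. The two families over the disc differ by an Atiyah flop. At a positive intersection point, passing from $\<\delta,\kappa\>>0$ to $\<\delta,\kappa\><0$ therefore changes $\int t^3$ by $-\<\delta,t\>^3$ and $\int c_2t$ by $2\<\delta,t\>$. At a negative point the signs are reversed.

For fixed $\omega$ the bordism can be kept near $D_M\times\{\omega\}$. It then meets $\K_\delta$ only for $\delta\perp\Lambda$, and there is no change. To compare $\omega$ with $\omega'$, perturb $\Sigma\times[\omega,\omega']$. The roots of $H_e$ correspond to the roots of $\Ht\cap e^\perp$ modulo $\ZZ e$. Those with a given projection $v\in L_e$ occurring in \eqref{eq:wall} have total intersection number $N(v)$. This includes the case $v^2=-2$. There the root is orthogonal to all of $D_M$, and the intersection number is the Euler number $-\lambda\cdot\xi$.
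\end{proof}

\begin{definition}
The potential of the period datum at $(e,\omega)$ is, in the chart of $e$,
\begin{equation}\label{eq:Fe}
\begin{split}
\F_{e,\omega}=P_\omega&-\frac{b_0(0)}{2}\log z+\frac12\sum_{0\neq v\in L^\vee\cap\QQ e}\ \sum_{k\geq2}b_k(v)\,g_k(\<v,Z\>)\\
&+\sum_{\substack{v\in L_e\\ \<v,\omega\>>0}}\ \sum_{m\geq1}\frac1m\,b(v;mz)\,\ee(mz\<v,Z\>).
\end{split}
\end{equation}
\end{definition}

Here $z\<v,Z\>=\<v,t\>+\<v,e^*\>$, and the sum over $m$ equals $\sum_kb_k(v)z^k\operatorname{Li}_{1-k}(\ee(z\<v,Z\>))$. The {\em chambers} are the parts into which the positive cone is cut by the walls $v^\perp$ with $v\in L_e$ and $-2\leq v^2<0$.

\begin{lemma}\label{lem:chamber}
There is a constant $A'$ such that all coefficients of \eqref{eq:Fe} converge when $\eta$ lies in the chamber of $\omega$ and $\eta^2>A'$. They continue to the complement of $\Delta$ in $\{\eta^2>A'\}$. There all branches of all the $\F_{e,\omega}$, for varying $\omega$, agree up to quadratic forms.
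\end{lemma}

\begin{proof}
For $v^2\geq0$ we have $|\<v,\eta\>|\geq\sqrt{v^2\eta^2}$, so the bound on $b_k(v)$ gives convergence of these terms when $\eta^2$ is large. On a compact set, the terms with $v^2<0$ converge after finitely many are removed, and those are continued as polylogarithms. Their monodromy consists of quadratic forms.

Let $\psi(x)=\sum_mm^{-1}(2\sin\pi mz)^{-2}\ee(mx)$ and $x=z\<v,Z\>$. The inversion formula for polylogarithms gives
\[
\psi(x)-\psi(-x)\equiv2\pi i\Big(\frac{\<v,t\>^3}{6z^2}-\frac{\<v,t\>}{12}\Big).
\]
The last claim now follows from \eqref{eq:polar} and \eqref{eq:wall}.
\end{proof}

\subsection{Two theorems}
Let $(X,c)$ be a twisted K3 fibration. Choose a double cover $\widetilde C\to C$ branched over all critical values of $\pi$, and possibly elsewhere. Let $\widetilde X$ be a small resolution of $X\times_C\widetilde C$. It is a smooth family of K3 surfaces over $\widetilde C$. The lattices $e^{-B}H^*(S,\ZZ)$ form a local system on $\widetilde C$ with monodromy in $\Gamma$, so there is a period map $\widetilde C\to[D_M/\Gamma]$. The {\em period datum of $(X,c)$} is given by $\xi=\frac12[\widetilde C]$. We take $e=(0,0,-1)$ and $e^*=(1,0,0)$, so that \eqref{eq:chart} becomes \eqref{eq:Z}.

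\begin{theorem}\label{thm:geom}
For generic $\omega$ close to $h$, we have $\F^{X,c}\equiv\F_{e,\omega}$.
\end{theorem}

\begin{theorem}\label{thm:cusps}
For any period datum, each $\F_{e,\omega}$ continues along every path in $D\setminus\Delta$. Near any $p\in D$, every branch minus $S_p$ extends to a formal function at $p$. All branches of all the $\F_{e,\omega}$, for varying $e$ and $\omega$, agree up to quadratic forms.
\end{theorem}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:aut}}
Parts (1) and (3) of Theorem \ref{thm:aut} follow at once from the two theorems above. An isometry $\gamma$ as in part (2) extends to $\Ht$ by the identity on $M$. It is then an automorphism of the period datum, so $\F_{\gamma e,\gamma\omega}(\gamma Z)\equiv\F_{e,\omega}(Z)$. Theorem \ref{thm:cusps} gives part (2).

For Theorem \ref{thm:main}, spread out the equivalence over a dense open set $U\subset C$ on which both fibrations are smooth and projective. Represent $c$ and $c'$ by gerbes banded by finite cyclic groups. We use the sign convention for twisted sheaves under which their Mukai vectors lie in $e^{-B}H^*(S,\ZZ)$. The kernel is a perfect complex on a finite gerbe over $X_U\times_UX'_U$, so its Chern character is a class in $H^*(X_U\times_UX'_U,\QQ)$. It therefore defines a morphism $\Phi$ of local systems on $U$.

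On each fiber, $\Phi$ is the map of Huybrechts--Stellari \cite{hs}, conjugated by $e^{-B}$ and $e^{-B'}$. They show that it is a Hodge isometry $\Ht\to\Ht'$. By Reinecke \cite{re}, it preserves the natural orientation of the positive four-spaces.

By the invariant cycle theorem and the Lefschetz $(1,1)$ theorem, $L$ is the lattice of flat sections over $U$ that are everywhere Hodge classes. Hence $\Phi(L)=L'$ and $\Phi(M)=M'$. The map $\Phi$ identifies the period maps over $U$, so it identifies $D_M$ and $\xi$ with their counterparts. The statement on orientations then gives $\Phi(D)=D'$. Thus $\Phi$ is an isomorphism of period data. By Theorem \ref{thm:geom}, $\F^{X,c}(Z)$ and $\F^{X',c'}(\Phi Z)$ are potentials of one period datum, at the vectors $e$ and $\Phi^{-1}(e')$. Theorem \ref{thm:cusps} gives \eqref{eq:main}. \qed

\section{Proof of Theorem \ref{thm:geom}}\label{sec:geom}

\subsection{Classes of positive degree}
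We use the Gromov--Witten/Noether--Lefschetz correspondence \cite[Theorem 1, Sections 1 and 3]{mp}, combined with the Katz--Klemm--Vafa formula \cite{pt}. It applies to any smooth family of quasi-polarized K3 surfaces over a complete curve, projective or not, and it says the following. A Hodge class $\gamma$ of positive degree on a fiber contributes
\[
\sum_{m\geq1}\frac1mK_{\gamma^2/2}(mz)\,\mathsf{Q}^{m\gamma}
\]
to the potential, where $\mathsf{Q}^\gamma$ records the integral homology class in the total space. The contribution is weighted by the intersection multiplicity of the period map with $\gamma^\perp$. For a class that stays Hodge along the whole family, the weight is $-\deg\lambda$.

Apply this to $\widetilde X$. In positive degree, the invariants of $\widetilde X$, summed over the classes with a given image in $H_2(X,\ZZ)$, are twice those of $X$. This is shown in \cite[Section 5]{mp} by moving the branch points to general position and applying the conifold transition formula \cite{lr}; see also \cite[Section 7]{ow}. The argument in \cite{mp} is written for a pencil of quartics, but it uses only that the singularities are nodes. All threefolds in it map compatibly to $X$, so it keeps track of classes in $H_2(X,\ZZ)$.

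Now $\gamma$ lifts to $e^{-B}(0,\gamma,0)=(0,\gamma,-B\cdot\gamma)\in\Ht\cap e^\perp$, and the lift is unique modulo $\ZZ e$. If $v$ is its projection to $L^\vee$, then
\[
\ee(z\<v,Z\>)=\ee(\gamma\cdot t+B\cdot\gamma)=c(\gamma)\,\ee(\gamma\cdot t).
\]
The sum of the weighted factors $K_{\gamma^2/2}(z)$ over the classes with a given $v\in L_e$ is $b(v;z)$. Only classes with $\gamma^2\geq-2$ contribute. If such a class has $\gamma\cdot h=0$, then up to sign it is $0$, a curve $E$, or the exceptional curve over a node, and so it is orthogonal to $\Lambda$. For all other such classes, $\gamma\cdot\omega$ has the sign of $\gamma\cdot h$ when $\omega$ is close to $h$. The positive degree part of \eqref{eq:pot} is therefore the second line of \eqref{eq:Fe}.

\subsection{Classes of degree zero}
Let $d=\lambda\cdot\xi$. The roots with projection in $\QQ e$ come from the exceptional curves over the nodes and from the curves $E$. All these are $(-1,-1)$-curves, so the period map meets the corresponding divisors transversally.

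The gerbe is trivial on the exceptional curve over a node, since that curve is contracted in $X$. So the projection of such a root lies in $\ZZ e$. Each node gives two roots on $\widetilde C$, and hence $y_{1,0}\cdot\xi=n$. Since $K_0=24(2\sin\pi z)^{-2}-2$, we find
\[
b(0;z)=\frac{n-24d}{(2\sin\pi z)^2}+2d,\qquad b_0(0)=\frac n{12}.
\]
Thus the logarithmic terms agree. By the functional equation of $\zeta$, the vectors $v\in\ZZ e$ contribute $\frac12\sum_{k\geq2}b_k(0)\zeta(1-k)z^k$ to \eqref{eq:Fe}. By \eqref{eq:sin}, the coefficient of $(2\pi z)^{2g-2}$ in this sum is
\[
(24d-n)\,\frac{(-1)^g\,|B_{2g}B_{2g-2}|}{4g\,(2g-2)\,(2g-2)!}.
\]
We have $\int c_3(X)=24\chi(C)-n$ and $\int c_1c_2(X)=24(\chi(C)-d)$. So $24d-n=\int_X(c_3-c_1c_2)$, and the last expression is $N_{g,0}$ by \cite{fp}.

The roots coming from $\pm E$ project to $\QQ e\setminus\ZZ e$, because $c(E)\neq1$. The covers of $E$ contribute $\sum_mm^{-1}(2\sin\pi mz)^{-2}c(E)^m$ to \eqref{eq:pot}, again by \cite{fp}. By \eqref{eq:lip}, the terms with $k\geq2$ are the contribution of these roots to \eqref{eq:Fe}. The terms with $k\leq0$ are quadratic forms.

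\subsection{Classical terms}
The class $\omega$ lies in the closure of the K\"ahler cone of every fiber of $\widetilde X$. A partition of unity gives a smooth family of K\"ahler classes close to $\omega$. Hence $P_\omega$ may be computed with $\mathcal{S}=\widetilde X$ and $l=2$. Clearly $\int_{\widetilde X}t^3=2\int_Xt^3$. By Grothendieck--Riemann--Roch, $\frac1{12}\int_Xc_2(X)\,t$ is the part of $\deg R\pi_*\mathcal{O}(t)$ that is linear in $t$, and likewise for $\widetilde X$. The complex $R\pi_*\mathcal{O}(t)$ commutes with flat base change and is unchanged by a small resolution. So $\int c_2\,t$ also doubles, and $P_\omega$ is the first term of \eqref{eq:pot}. \qed

\section{A theta integral}\label{sec:theta}
In this section we fix a period datum with $r\geq3$.

\subsection{Construction}
A {\em frame} is a triple $(Y,W,a)$ of nonzero null vectors in $L_\CC$ with $\<Y,W\>=1$ and $a\perp Y,W$. It is {\em real} if $[Y]\in D$ and $W$ is proportional to $\bar Y$. Since $r\geq3$, the set of vectors $a$ completing a given pair $(Y,W)$ is connected. A holomorphic function defined near the real frames is determined by its values on them.

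Let $\epsilon$ be a formal variable and put
\[
Z=\epsilon^{-1}Y-\epsilon W.
\]
Then $Z^2=-2$, and the line through $Z$ in direction $a$ lies on the hyperboloid. For a formal function $F$, the third derivative $\partial_a^3F$ along this line is a Laurent series in $\epsilon$ whose coefficients are functions of the frame. In the chart of $W$ we have $z=\epsilon$, $Y=W^*+t-\frac12t^2W$ and $a=\nu-\<\nu,t\>W$, where $\nu\perp W,W^*$ is null. In that chart
\begin{equation}\label{eq:flat}
\partial_a^3=z^3(\nu\cdot\partial_t)^3.
\end{equation}
For $w\perp Y,W,a$, let $V_w$ be the tangent vector that moves $W$ by $w$, moves $Y$ by $\epsilon^2w$, and fixes $a$ and $\epsilon$. It fixes $Z$, so it annihilates $\partial_a^3F$.

For $x\in L_\RR$ and $v\in L^\vee$ put $\zeta_x=2iy\epsilon\<x,W\>$ and
\[
f_v(x)=\tfrac12\big(2\pi i\<x,a\>\zeta_x\big)^3\,\phi_v(\tau,\zeta_x)\,\ee\big(\zeta_x\<x,Z\>-\tau x^2/2\big).
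\]
The substitution of $\zeta_x$ for the elliptic variable comes from \cite{agnt,mm}. Here the factor $\zeta_x^3$ removes the pole of $\phi_v$. Let $\mathfrak{S}$ be the standard fundamental domain of $SL_2(\ZZ)$, and define
\[
I=\lim_{T\to\infty}\int_{\mathfrak{S}\cap\{y\leq T\}}\ \sum_{v\in L^\vee}f_v(v)\,\frac{d\tau_1\,dy}{y}.
\]
Only odd powers of $\epsilon$ occur in $I$, and its coefficients are cubic polynomials in $a$. The series $I$ is invariant under the rescaling $(Y,W,\epsilon)\mapsto(\rho Y,W/\rho,\rho\epsilon)$. It is also invariant under the isometries of $L$ that preserve $D$ and act trivially on $L^\vee/L$.

\begin{proposition}\label{prop:theta}
The coefficients of $I$ converge at the real frames over $D\setminus\Delta$. They extend meromorphically to a common neighborhood of all real frames. Near the real frames over $p\in D$, the series $I-\partial_a^3S_p$ has holomorphic coefficients. Moreover $V_wI=0$.
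\end{proposition}

\begin{proof}
At a real frame write $x=x_++x_-$, where $x_+$ is the projection to the positive plane spanned by $Y$ and $W$. Then $x_+^2=2\<x,Y\>\<x,W\>$, and
\begin{equation}\label{eq:gauss}
\ee\big(\zeta_x\<x,Z\>-\tau x^2/2\big)=e^{-\pi\zeta_x^2/y}\ \ee\big(-\tau x_-^2/2-\bar\tau x_+^2/2\big).
\end{equation}
So the sum over $v$ converges near the real frames, and the region $y\leq1$ contributes a holomorphic function.

On $y\geq1$, integration over $\tau_1$ replaces $\phi_v(\tau,\zeta_v)\ee(-\tau v^2/2)$ by $b(v;\zeta_v)$. Only nonzero $v$ with $v^2\geq-2$ remain. The terms with $v$ not orthogonal to $p$ decay exponentially in $y$, and their sum has a holomorphic integral near the real frames over $p$. For each of the finitely many $v\perp p$, write $\int_1^\infty=\int_0^\infty-\int_0^1$. The last integral is holomorphic. Since $dy/y=d\zeta_v/\zeta_v$, formula \eqref{eq:g3} gives
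\begin{equation}\label{eq:mellin}
\int_0^\infty\big(2\pi i\<v,a\>\big)^3\zeta_v^{k+3}\,\ee(\zeta_v\<v,Z\>)\frac{dy}y=\partial_a^3\,g_k(\<v,Z\>).
\end{equation}
This proves all claims but the last.

Consider the two-form $\Omega=\sum_vf_v(v)\,d\tau\wedge d\zeta_v/\zeta_v$, where $\tau$ and the frame vary while $Z$ and $a$ stay fixed. For a fixed frame it restricts to the integrand of $I$. Each summand is the pullback of a holomorphic two-form in the two variables $(\tau,\zeta)$, so $\Omega$ is closed. Hence $V_w$ applied to the integrand is the differential of the one-form
\begin{equation}\label{eq:oneform}
\iota_{V_w}\Omega=-\sum_vf_v(v)\frac{\<v,w\>}{\<v,W\>}\,d\tau.
\end{equation}

We claim that the integrand of $I$ and the form \eqref{eq:oneform} are $SL_2(\ZZ)$-invariant. It is enough to check this at real frames. Since $K$ has index $-1$, the coefficient of $\zeta^k$ in $\phi_v(\tau,\zeta)e^{-\pi\zeta^2/y}$ is an almost holomorphic modular form of weight $k+1-r/2$. The factor $e^{-\pi\zeta^2/y}$ is exactly the one supplied by \eqref{eq:gauss}.

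In $\sum_vf_v(v)$, this coefficient is paired with $y^{k+3}$ times the Siegel theta series of the harmonic polynomial $\<v,a\>^3\<v,W\>^{k+3}$. That theta series has weight $(r/2+3,\,k+4)$ in $(\tau,\bar\tau)$ by \cite[Theorem 4.1]{bo1}. The total weight is $(1,1)$, as required. In \eqref{eq:oneform} the polynomial is $\<v,a\>^3\<v,w\>\<v,W\>^{k+2}$, which is harmonic because $w\perp a$. Its theta series has weight $(r/2+4,\,k+3)$, and the total weight is $(2,0)$. This proves the claim.

By Stokes' theorem, $V_wI$ is, up to sign, the limit of the integral of \eqref{eq:oneform} over the segment $y=T$. Away from $\Delta$ this integral decays exponentially in $T$, by the estimate above.
\end{proof}

\subsection{Expansion at a cusp}
Fix $(e,\omega)$ and use the chart of $e$. The {\em translations} $t\mapsto t+t_0$ with $t_0\in\Lambda_\RR$ are induced by isometries of $L_\RR$ that move each vector of $e^\perp$ by a multiple of $e$. The {\em dilation} by $\rho>0$ is the isometry that fixes $\Lambda$ and sends $e\mapsto\rho e$, $e^*\mapsto e^*/\rho$. It acts by $(t,z)\mapsto(\rho t,\rho z)$.

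\begin{proposition}\label{prop:unfold}
Consider the real frames for which $\eta$ lies in the chamber of $\omega$ and $\eta^2$ is large. On these, $I-\partial_a^3\F_{e,\omega}$ is invariant under translations and is multiplied by $\rho$ under the dilation by $\rho$.
\end{proposition}

\begin{proof}
Poisson summation along $\ZZ e$ gives $\sum_vf_v(v)=\sum_{j,m\in\ZZ}A_{j,m}$, where
\[
A_{j,m}=\sum_{\substack{v\in L^\vee/\ZZ e\\ \<v,e\>=j}}\int_\RR f_v(v+se)\,\ee(-ms)\,ds.
\]
By the previous proof, each coefficient of $I$ is a regularized theta lift of an almost holomorphic modular form in the sense of \cite{bo1}. We use the unfolding of \cite[Theorem 5.2 and the proof of Theorem 7.1]{bo1}, in which $SL_2(\ZZ)$ permutes the pairs $(j,m)$. It states that, for $\eta^2$ large, $I$ is the constant term at $\sigma=0$ of the meromorphic continuation of
\begin{equation}\label{eq:unfold}
\int_{\mathfrak{S}}A_{0,0}\,\frac{d\tau_1\,dy}{y^{1+\sigma}}+\sum_{m\neq0}\int_0^\infty\!\!\int_0^1A_{0,m}\,\frac{d\tau_1\,dy}{y^{1+\sigma}}.
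\end{equation}
A translation shifts the variable $s$ in each term of $A_{0,0}$, and a dilation rescales it. So the first term of \eqref{eq:unfold} has the two stated properties. The series $\partial_a^3P_\omega$ has them too, since a translation changes $P_\omega$ by a quadratic form. It remains to show that the second term of \eqref{eq:unfold} equals $\partial_a^3(\F_{e,\omega}-P_\omega)$ at $\sigma=0$. Integration over $\tau_1$ again produces the coefficients $b_k(v)$, and we treat each $v\in L_e$ with $v^2\geq-2$ separately.

Suppose that $v\notin\QQ e/\ZZ e$. Then $\<v,\eta\>\neq0$, and we may put $\sigma=0$. By \eqref{eq:mellin}, the integral over $y$ is $\frac12\sum_kb_k(v)\,\partial_a^3g_k(\<v+se,Z\>)$. It converges as a tempered distribution in $s$, and its Fourier transform converges locally uniformly away from frequency zero. So for $m\neq0$ we may integrate over $y$ first. If $\<v,\eta\>>0$, the residue theorem shows that the Fourier transform of $g_k(\<v+se,Z\>)$ at $m$ is $m^{k-1}z^k\ee(mz\<v,Z\>)$ for $m>0$ and is zero for $m<0$. The vector $-v$ gives the same total. Together these terms give $\partial_a^3$ of the second line of \eqref{eq:Fe}.

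Suppose that $v=\mu e$, and write $v+se=s'e$. For $(k-1)/2<\operatorname{Re}\sigma<k+3$ both orders of integration are allowed. The integral over $y$ of the $k$-th term is
\[
\tfrac12\,C_k(\sigma)\,|s'|^{2\sigma-k}\,b_k(v)\,\partial_a^3g_k(\<e,Z\>),
\]
where $C_k$ is independent of $s'$, meromorphic in $\sigma$, and satisfies $C_k(0)=1$. By the functional equation of the Hurwitz zeta function, the sum over $m\neq0$ of the Fourier transforms of $|s+\mu|^{2\sigma-k}$ is the continuation of
\[
\sum_{0\neq s'\in\mu+\ZZ}|s'|^{2\sigma-k}.
\]
At $\sigma=0$ this is a convergent sum for $k\geq2$. For $k=0$ it equals $-1$ if $\mu\in\ZZ$ and $0$ otherwise. For $k=-2$ it is $0$. These terms give $\partial_a^3$ of the second and third terms of \eqref{eq:Fe}.
\end{proof}

\section{Proof of Theorem \ref{thm:cusps}}\label{sec:cusps}

\subsection{The third derivative}

\begin{proposition}\label{prop:third}
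If $r\geq3$, then $\partial_a^3\F_{e,\omega}=I$.
\end{proposition}

\begin{proof}
Put $R=I-\partial_a^3\F_{e,\omega}$. By Lemma \ref{lem:chamber}, $R$ is single valued and meromorphic near the connected set of real frames with $\eta^2>A'$, and it does not depend on $\omega$.

Let $\Gamma_\Lambda$ be the group of isometries of $\Ht$ of determinant one that fix $M$, $e$ and $e^*$ pointwise and preserve $D$. These are automorphisms of the period datum, and they permute the $\F_{e,\omega}$ up to quadratic forms. Hence $R$ is $\Gamma_\Lambda$-invariant. The group $\Gamma_\Lambda$ is arithmetic in $SO(\Lambda)$, which has signature $(1,r-1)$. Since $r\geq3$, it is Zariski dense by Borel's density theorem.

Suppose that $R\neq0$, and let $\epsilon^jR_j$ be its leading term. The exponent $j$ is odd, because $I$ is odd in $\epsilon$ and $\F_{e,\omega}$ is even in $Z$ up to a constant. Normalize frames by $\<Y,e\>=1$ and write
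\[
Y=e^*+t-\tfrac12t^2e,\qquad a=\alpha Y+\nu-\<\nu,t\>e,
\]
with $\nu\in\Lambda_\CC$ null. At a real frame, the condition $a\perp\bar Y$ reads $\alpha=i\<\nu,\eta\>/\eta^2$.

The leading term of the equation $V_wR=0$ says that $R_j$ is locally independent of $W$. So $R_j$ is locally a holomorphic function of $(t,\nu,\alpha)$. Translations fix $\nu$ and $\alpha$, and hence Proposition \ref{prop:unfold} shows that this function does not depend on $t$. The dilation by $\rho$ acts by $(\epsilon,\nu,\alpha)\mapsto(\rho\epsilon,\nu,\alpha/\rho)$ and multiplies $R$ by $\rho$. Therefore, on an open set,
\[
R_j=\alpha^{j-1}\varphi(\nu).
\]
By analytic continuation, the function $R_j/\alpha^{j-1}$ on real frames is everywhere independent of $t$. For fixed $t$ it is a cubic polynomial in $\nu$ divided by a power of a linear form. So $\varphi$ is a nonzero rational function on the null cone of $\Lambda_\CC$, homogeneous of degree $4-j$.

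The function $\varphi$ is invariant under $\Gamma_\Lambda$, and hence under $SO(\Lambda_\CC)$. That group acts transitively on the nonzero null vectors, so $\varphi$ is constant. This gives $j=4$, which is not odd.
\end{proof}

\subsection{The case $r\geq3$}
The cubic forms $\<\nu,\cdot\>^3$ with $\nu$ null have no common zero other than the origin. By the Nullstellensatz they generate an ideal that contains all monomials of some degree. We thus have:
\begin{itemize}
\item[$(*)$] Every partial derivative in $t$ of sufficiently high order is a linear combination, with constant coefficients, of derivatives of the operators $(\nu\cdot\partial_t)^3$.
\end{itemize}

Let $p\in D$. Choose a ball $\mathsf{B}$ around $p$ so small that $I-\partial_a^3S_p$ is holomorphic on all frames with $[Y]\in\mathsf{B}$ and $[\bar W]\in\mathsf{B}$. Let $F$ be a germ of a formal function at a point of $\mathsf{B}\setminus\Delta$ with $\partial_a^3F=I$. By the identity theorem, this equation holds for all $W$ with $[\bar W]\in\mathsf{B}$.

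Take $[\bar W]=p$ and work in the chart of $W$. By \eqref{eq:flat} and $(*)$, all derivatives of high order of each coefficient of $F-S_p$ extend holomorphically to $\mathsf{B}$. Hence $F-S_p$ extends to a formal function on $\mathsf{B}$. The resulting branches of $F$ still satisfy $\partial_a^3F=I$. Starting from Proposition \ref{prop:third} and covering a path by finitely many such balls, we obtain the first two claims of the theorem.

Now let $G$ be the difference of two branches, possibly coming from different pairs $(e,\omega)$. Then $\partial_a^3G=0$. The coefficient of $\log z$ in \eqref{eq:Fe} does not depend on $e$, so $G$ has no logarithmic term. It is even in $z$, with a pole of order at most two.

The leading term of $G$ is a local section of $\mathcal{O}(d)$ on the quadric at infinity, for some even $d\leq2$. By $(*)$ it is a polynomial in $t$ in the chart of $W$, for all $W$ in a nonempty open subset of the null cone. These charts cover the quadric. So the leading term is a global section of $\mathcal{O}(d)$, that is, the restriction of a form of degree $d$. In particular $d\geq0$. Subtract this form from $G$ and repeat. After at most two steps nothing remains, so $G\equiv0$.

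\subsection{The case $r\leq2$}
We use descending induction on $r$. The theorem is linear in $\xi$. By Lemma \ref{lem:lef} we may assume that $\xi$ is the image of a class $\xi'$ belonging to a period datum with $L\subset L'$, $D\subset D'$ and $\operatorname{rk}L'=\operatorname{rk}L+1$. We mark the objects attached to $\xi'$ by primes.

For $x\in M^\vee$, the divisor $x^\perp$ restricts on $D_{M'}$ to the divisor of the projection of $x$ to $M'_\QQ$. If that projection is zero, it restricts to the self-intersection class $-\lambda$. Hence
\begin{equation}\label{eq:pull}
b(v;z)=\sum_{v'}b'(v';z),
\end{equation}
where the sum runs over the $v'\in L'^\vee$ with orthogonal projection $v$, and has finitely many nonzero terms. Put
\[
S=\frac12\sum_{0\neq v'\perp L}\ \sum_kb'_k(v')\,g_k(\<v',Z\>),
\]
with the same convention on logarithms as for $S_p$. The choice of chart in that convention affects only terms that vanish on $L_\CC$. By \eqref{eq:pull}, $S'_p-S$ restricts to $S_p$ for $p\in D$. For $p\in D\setminus\Delta$ we have $S'_p=S$.

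Given $(e,\omega)$, choose a generic $\omega'\in\Lambda'_\RR$ close to $\omega$. By the theorem for $\xi'$, the function $\F'_{e,\omega'}-S$ is regular near $D\setminus\Delta$ and continues along every path in that set. We claim that
\begin{equation}\label{eq:restrict}
(\F'_{e,\omega'}-S)|_{L_\CC}\equiv\F_{e,\omega}.
\end{equation}

The polynomial $P'_{\omega'}$ restricts to $P_\omega$, because a section near $D_{M'}\times\{\omega'\}$ is also near $D_M\times\{\omega\}$. The terms of \eqref{eq:Fe} for which the projection $v$ of $v'$ is not in $\QQ e$ restrict to the second line of \eqref{eq:Fe}, by \eqref{eq:pull}. The terms with $v'\in\QQ e$ are unchanged.

There remain finitely many classes $v'\notin\QQ e$, taken modulo $\ZZ e$, with $v\in\QQ e$. Exactly one of $\pm v'$ is positive on $\omega'$. For $k\geq2$, formula \eqref{eq:lip} writes its term as $b'_k(v')\sum_jg_k(\<v'+je,Z\>)$. Subtracting $S$ removes the summand with $v+je=0$, if there is one. What is left restricts to the share of $\pm v'$ in the third term of \eqref{eq:Fe}.

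For $k=0$ and $v=0$, put $x=\<v',Z\>$. As $x\to0$, the difference $-\log(1-\ee(zx))+\log x$ tends to $-\log z$ plus a constant. Multiplied by $b_0'(v')$, this is the share of $\pm v'$ in the second term of \eqref{eq:Fe}. For $k=0$ and $v\notin\ZZ e$ the restriction is constant, and for $k=-2$ it is a constant multiple of $z^{-2}$. This proves \eqref{eq:restrict}.

All three claims for $\xi$ now follow by restriction from those for $\xi'$. \qed

\appendix

\section{A Lefschetz property}\label{app}
The following statement is of the type studied for compact quotients by Venkataramana \cite{ve}. In the case we need it has a short proof. For $x\in M$ with $x^2<0$, let $\Gamma_x\subset\Gamma$ be the stabilizer of $x$ and put $D_x=D_M\cap x^\perp$. These are the group and the period domain attached to the saturation $L'$ of $L+\ZZ x$ in $\Ht$.

\begin{lemma}\label{lem:lef}
If $r\leq2$, then $H_2([D_M/\Gamma],\QQ)$ is spanned by the images of the groups $H_2([D_x/\Gamma_x],\QQ)$.
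\end{lemma}

\begin{proof}
Let $\theta\in H^2([D_M/\Gamma],\QQ)$ restrict to zero on every $[D_x/\Gamma_x]$. We must show that $\theta=0$. By the projection formula, $\theta\cup y_{m,v}=0$ for all $m>0$. The class $\lambda$ lies in the span of these $y_{m,v}$, since otherwise some $\xi$ would have a nonzero constant Noether--Lefschetz series of positive weight. Hence $\theta\cup\lambda=0$.

The Baily--Borel compactification of $D_M/\Gamma$ has dimension $20-r\geq18$, its boundary has dimension at most one, and $\lambda$ extends to an ample class on it. In degrees at most four, its intersection cohomology therefore equals the rational cohomology of $D_M/\Gamma$. By the hard Lefschetz theorem for intersection cohomology \cite{bbd}, multiplication by $\lambda$ is injective in degree two.
\end{proof}

\end{document}
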